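\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\av}[1]{\langle #1\rangle}
\title{Energy and Symmetry Breaking of Deformed Skyrme Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the least Skyrme energy of charge $Q\ge1$ on every flat 3-torus, up
to explicit universal constants. It is of order $Q\max\{1,(Q/V)^{1/3},1/\ell\}$,
where $V$ is the volume and $\ell$ the shortest period. As a consequence, an
optimal period lattice exists for every cell charge and baryon density. We then
prove that the parallel vortices and the double square wall, seen numerically
when the Skyrme crystal is squeezed, are not ground states under strong
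compression. For the vortices the excess energy is asymptotically at least
$23\%$. Finally, we prove that the cubic crystal is unstable for all periods
$L\ge8$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In the Skyrme model \cite{skyrme}, baryons are solitons of a field
$\Phi=(\Phi_1,\Phi_2,\Phi_3,\Phi_4)$ with values in the unit sphere $S^3$. Since
the work of Klebanov \cite{klebanov}, dense matter has been described by triply
periodic fields. The lowest known energy per baryon belongs to the Skyrme crystal
of Kugler and Shtrikman \cite{ks} and Castillejo et al.\ \cite{castillejo}, whose
cubic cell holds eight half-skyrmions. Table~1 lists those of its symmetries
which still make sense when the periods $L_1,L_2,L_3$ are unequal. The
translations $\T_i$ are the signature of the half-skyrmion phase.

\begin{table}[ht]
\caption{Reflections and half-period translations ($i=1,2,3$). Coordinates and
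components not shown are unchanged.}
\centering
\begin{tabular}{c c c}
\hline\hline
Name & Action on space & Action on the field\\
\hline
$\mathcal R_i$ & $x_i\to-x_i$ & $\Phi_i\to-\Phi_i$\\
$\T_i$ & $x_i\to x_i+L_i/2$ & $(\Phi_i,\Phi_4)\to(-\Phi_i,-\Phi_4)$\\
\hline
\end{tabular}
\end{table}

Silva Lobo \cite{sl} followed the crystal numerically through a range of
rectangular cells, and observed three things. With one short period it becomes an
array of parallel vortices, like the constituents of Skyrme chains \cite{hw}. With
two short periods it becomes the double square wall of \cite{slw}. Both keep the
symmetries $\T_i$ along the short directions. Under uniform expansion these
symmetries are lost at $L\approx6.08$, where the field clumps into a charge 4
skyrmion. General affine deformations were left as a question. Later numerical
work has added further terms to the energy and has allowed the lattice to vary
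\cite{adam,hls,lhw}.

Much less has been proved. Minimizers exist for a fixed lattice \cite{ak}. Speight
\cite{speight} gave conditions for stability under changes of lattice, and
Harland, Leask and Speight \cite{hls} showed that a fixed field has a unique best
lattice. The available topological lower bounds are that of Faddeev
\cite{faddeev} and a finite-volume bound \cite{manton,harland,aw}. Neither depends
on the shape of the cell.

In this paper we first treat arbitrary deformations. We prove a lower bound in
terms of the shortest period, and show that it is the only one missing: the three
bounds together give the order of the least energy for all lattices and all
charges (Theorem~\ref{thm:law}). It follows that at fixed charge and volume the
energy can be minimized over field and lattice simultaneously.

We then turn to the three deformations of \cite{sl}. The numerical results suggest
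that the vortices and the double wall are the end points of compression. We show
that this is false (Theorem~\ref{thm:break}). Under strong compression both are
beaten by fields which we call \emph{folded}, and the ground state breaks the
half-period symmetry. For one short period $L_1\to0$, the energy per baryon of a
symmetric field is at least $\pi/(3L_1)$, whereas folded fields achieve
$8/(3\pi L_1)$ to leading order. Lastly, we prove that the expanded crystal is
unstable for $L\ge8$ (Theorem~\ref{thm:expand}).

All the proofs are analytic. Decimals occurring in them are roundings of the
displayed closed expressions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Deformed Crystal}

\subsection{Background}

Let $\Lambda\subset\R^3$ be a lattice, $V$ the volume of $T=\R^3/\Lambda$, and
$\ell$ the length of a shortest non-zero vector of $\Lambda$. In the normalization
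of \cite{sl} the energy is $E=E_2+E_4$, where
\begin{equation}
E_2=\frac1{12\pi^2}\int_T\sum_i|\partial_i\Phi|^2,\qquad
E_4=\frac1{12\pi^2}\int_T\sum_{i<j}|\partial_i\Phi\wedge\partial_j\Phi|^2 .
\end{equation}
A \emph{field} is a map $\Phi\in H^1(T,S^3)$ of finite energy; no further
regularity is assumed. Its charge is
$Q=(2\pi^2)^{-1}\int_T\Phi^*\mathrm{vol}_{S^3}$. Changing the sign of $\Phi_1$
reverses the charge, so we take $Q$ to be a positive integer. We write
$e(\Lambda,Q)$ for the infimum of $E$ over fields of charge $Q$, and call a field
attaining it a \emph{ground state}. The two known bounds mentioned above, which
follow from pointwise inequalities and H\"older's inequality, are
\begin{equation}\label{eq:known}
E\ge Q,\qquad E_4\ge\tfrac12(2\pi^2)^{1/3}\,Q\,(Q/V)^{1/3}.
\end{equation}

We record two standard facts. First, for every field and every smooth 1-form or
2-form $\omega$ on $S^3$,
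\begin{equation}\label{eq:d}
d\,\Phi^*\omega=\Phi^*d\omega
\end{equation}
as distributions. For 1-forms this follows by approximating $\Phi$ in
$H^1(T,\R^4)$. Thus $d\Phi_a\wedge d\Phi_b$ is a closed $L^2$ form. The pull-back
of a 2-form is a sum of such forms multiplied by $H^1$ functions, and the product
rule gives (\ref{eq:d}).

Second, the charge is a helicity. For $(i,j,k)$ a cyclic permutation of $(1,2,3)$,
put
\begin{equation}
\alpha_k^\pm=\tfrac12\big[\Phi_i\,d\Phi_j-\Phi_j\,d\Phi_i
\pm(\Phi_k\,d\Phi_4-\Phi_4\,d\Phi_k)\big].
\end{equation}
Each of these six forms is the pull-back of half a standard contact form on $S^3$,
so $\alpha\wedge d\alpha$ equals $\frac12\Phi^*\mathrm{vol}_{S^3}$ up to a fixed
sign. Also $d\alpha_k^\pm=d\Phi_i\wedge d\Phi_j\pm d\Phi_k\wedge d\Phi_4$. Hence
\begin{equation}\label{eq:hel}
\Big|\int_T\alpha_k^\pm\wedge d\alpha_k^\pm\Big|=\pi^2Q,\qquad
12\pi^2E_4=\frac12\sum_{k,\pm}\int_T|d\alpha_k^\pm|^2 .
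\end{equation}
In Fourier space the zero mode does not contribute to the helicity, and the mode
$\xi\ne0$ contributes $V$ times
\begin{equation}\label{eq:mode}
\overline{\hat\alpha(\xi)}\cdot\big(i\xi\times\hat\alpha(\xi)\big),
\quad\text{which has modulus at most}\quad
|\xi\times\hat\alpha(\xi)|^2/|\xi| .
\end{equation}

These facts recover the existence of ground states \cite{ak} in our class. Along a
sequence of bounded energy converging weakly in $H^1$, the forms $\alpha_k^\pm$
and $d\alpha_k^\pm$ converge weakly in $L^2$, so $E$ is lower semicontinuous. By
(\ref{eq:mode}) the high modes contribute uniformly little to the helicity, so $Q$
is continuous.

\subsection{Changing the period lattice}

\begin{theorem}\label{thm:law}
Every field of charge $Q$ on every flat torus satisfies
\begin{equation}\label{eq:sys}
E_4\ \ge\ \frac{\ln2}{27}\,\frac Q\ell .
\end{equation}
With $M=\max\{1,(Q/V)^{1/3},1/\ell\}$, one has
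\begin{equation}\label{eq:law}
\tfrac1{39}\,QM\ \le\ e(\Lambda,Q)\ \le\ 42\,QM .
\end{equation}
\end{theorem}

When the cell degenerates at fixed volume, (\ref{eq:sys}) improves on
(\ref{eq:known}) by an unbounded factor. Sweeping out the target by surfaces is
the basis of Guth's lower bounds for the \emph{maximum} area dilation of maps of
thin rectangles \cite{guth}. Here only a mean square is available, so we count
over all positions and scales, in the spirit of the degree estimate of Bourgain,
Brezis and Nguyen \cite{bbn}.

\begin{proof}
Take the $x_3$-axis along a shortest lattice vector, and lift $\Phi$ to
$\R^2\times(\R/\ell\Z)$. The projection of $\Lambda$ to the $(x_1,x_2)$-plane is a
lattice $\Lambda'$. If $\Sigma$ is a fundamental domain for $\Lambda'$, then
$\Sigma\times[0,\ell]$ is one for $\Lambda$. Define $\Lambda'$-periodic functions
on the plane by
\[
g_i=\int_0^\ell|\partial_i\Phi\wedge\partial_3\Phi|\,dx_3\quad(i=1,2),\qquad
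m=\frac1{2\pi^2}\int_0^\ell\det d\Phi\,dx_3 .
\]
Then $\int_\Sigma m=Q$, and by the Cauchy--Schwarz inequality
\begin{equation}\label{eq:g}
\int_\Sigma(g_1^2+g_2^2)\le12\pi^2\ell E_4 .
\end{equation}
For a square $S=p+[0,r]^2$, let $\mu(S)=\int_Sm$, and let $n(S)$ be the integer
nearest to $\mu(S)$, with ties rounded up. Define the \emph{weight} of a segment
parallel to the $x_i$-axis as the integral of $g_i$ along it. Let $w(S)$ be the
total weight of the four sides of $S$.

\medskip\noindent\emph{Step 1: a square of small weight holds a nearly integral
charge.} We claim that, for each $r$ and almost every $p$,
\begin{equation}\label{eq:iso}
8\pi\,|\mu(S)-n(S)|\le w(S).
\end{equation}
The area formula gives an integer-valued function $N\in L^1(S^3)$, the signed
number of preimages in $S\times\R/\ell\Z$, whose mean value is $\mu(S)$. For a
smooth 2-form $\omega$, equation (\ref{eq:d}) and Stokes' theorem give
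\[
\Big|\int_{S^3}N\,d\omega\Big|
=\Big|\int_{\partial S\times\R/\ell\Z}\Phi^*\omega\Big|\le w(S)\sup|\omega| .
\]
(Stokes' theorem holds for almost every $p$ by mollifying $\Phi^*\omega$ and using
Fubini's theorem. It suffices to use a countable $C^1$-dense family of forms
$\omega$.) So the total variation of $N$ is at most $w(S)$.

A spherical cap of radius $f$ has $d(\text{area})/d(\text{volume})=2\cot f$, so
its boundary area is concave in its volume. A hemisphere has volume $\pi^2$ and
boundary area $4\pi$. By the isoperimetric inequality on $S^3$, every set of
volume $v\le\pi^2$ therefore has perimeter at least $4v/\pi$. Let $k$ be an integer
median of $N$, and apply this to the sets $\{N>k+j\}$ and $\{N<k-j\}$ for
$j=0,1,\dots$. The coarea formula yields
\[
w(S)\ge\frac4\pi\int_{S^3}|N-k|\ge8\pi|\mu(S)-k| ,
\]
which implies (\ref{eq:iso}).

\medskip\noindent\emph{Step 2: subdividing a square.} Cut $S$ into four equal
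squares $S_1,\dots,S_4$, and put $D_r(p)=n(S)-\sum_jn(S_j)$. The five boundaries
together cover twice each of six segments of length $r$, three in each direction.
Let $H$ be the total weight of these segments. Since $\mu$ is additive,
(\ref{eq:iso}) gives $4\pi|D_r|\le H$. Since $D_r$ is an integer, it follows that
$2\pi|D_r|\le(H-2\pi)_+$. Now spread the subtracted $2\pi$ evenly over the total
length $6r$, move the positive part inside the integrals, and integrate over $p$.
By periodicity,
\begin{equation}\label{eq:D}
2\pi\int_\Sigma|D_r|\le3r\sum_{i=1}^2\int_\Sigma\Big(g_i-\frac\pi{3r}\Big)_+ .
\end{equation}

\medskip\noindent\emph{Step 3: summing over scales.} Let
$\nu(r)=r^{-2}\int_\Sigma n(p+[0,r]^2)\,dp$. As $m$ is periodic and locally
integrable, $\nu(r)=0$ for small $r$. As $\int_\Sigma\mu(p+[0,r]^2)\,dp=r^2Q$ and
$|n-\mu|\le\frac12$, we have $\nu(r)\to Q$ when $r\to\infty$. Moreover
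$\nu(r)-\nu(r/2)=r^{-2}\int_\Sigma D_r$. Sum this identity over $r=2^jr_0$,
$j\in\Z$, and integrate over $r_0\in[1,2]$ with the measure $dr_0/r_0$. Using
(\ref{eq:D}) and substituting $s=\pi/(3r)$, we obtain
\[
Q\ln2\le\int_0^\infty\frac{dr}{r^3}\int_\Sigma|D_r|
\le\frac9{2\pi^2}\sum_i\int_\Sigma\int_0^\infty(g_i-s)_+\,ds
=\frac9{4\pi^2}\int_\Sigma(g_1^2+g_2^2).
\]
With (\ref{eq:g}) this is (\ref{eq:sys}). The lower bound in (\ref{eq:law}) follows
from (\ref{eq:known}), (\ref{eq:sys}) and $\ln2/27>1/39$.

\medskip\noindent\emph{Step 4: the upper bound.} Put $r=1/(4M)$. Balls of radius
$r$ embed in $T$. Take a maximal disjoint family of them. The doubled balls cover
$T$, so the family has at least $3V/(32\pi r^3)\ge6Q/\pi>Q$ members. In $Q$ of
them place a unit hedgehog with profile $\pi(1-|x|/r)$, and let $\Phi$ be constant
elsewhere. The singular values of $d\Phi$ are at most $\pi/r$, so each ball
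contributes at most $\frac\pi3(r+\pi^2/r)\le42M$ to the energy.
\end{proof}

We can now show that the joint minimization at fixed density, carried out
numerically in \cite{hls}, has a solution.

\begin{corollary}
For every $Q\ge1$ and $V>0$, the energy attains its minimum over all pairs
$(\Lambda,\Phi)$ with cell volume $V$ and charge $Q$. This remains true if a
continuous potential $\int_TU(\Phi)$ with $U\ge0$, such as a pion mass term, is
added.
\end{corollary}

\begin{proof}
By (\ref{eq:sys}), $\ell$ is bounded below along a minimizing sequence. Mahler's
theorem \cite{cassels} says that the lattices of volume $V$ with $\ell\ge c>0$ form
a compact set. A linear map $G$ of determinant one changes the energy of any field
by a factor of at most $\max(\|G\|,\|G^{-1}\|)^4$. So $e(\Lambda,Q)$ is continuous
on this set and attains its minimum there. Take a ground state on a minimizing
lattice. A potential term is unchanged by $G$ and is continuous under weak $H^1$
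convergence, so it does not affect the argument.
\end{proof}

\subsection{Changing the periods $L_1$, $L_2$ and $L_3$}

From now on the cell is rectangular, with axes labelled so that
$L_1\le L_2\le L_3$. With this labelling the vortices of \cite{sl} run along the
$x_1$-axis and have the symmetry $\T_1$. The double wall is parallel to the
$(x_1,x_2)$-plane and has the symmetries $\T_1$ and $\T_2$. Since $E$ is invariant
under constant rotations of $\Phi$, what follows also applies to fields which have
these symmetries after such a rotation.

\begin{theorem}\label{thm:break}
\begin{enumerate}
\item[(a)] Suppose that $L_1\le1/256$ and that $Q$ non-overlapping squares of side
$25L_1$ fit in the $L_2\times L_3$ rectangle. Then every field of charge $Q$ with
the symmetry $\T_1$ satisfies
\begin{equation}\label{eq:gap}
E\ \ge\ e(\Lambda,Q)+\frac{Q}{120L_1}.
\end{equation}
Such fields have $E\ge\pi Q/(3L_1)$, whereas for $L_1\to0$ with $L_2,L_3,Q$ fixed,
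\begin{equation}\label{eq:asym}
e(\Lambda,Q)\le\frac{8Q}{3\pi L_1}\Big(1+O\big(\sqrt{L_1}\big)\Big).
\end{equation}
\item[(b)] Suppose that $Q$ is even, $L_2\le1/20$ and $L_3\ge(Q+1)(L_1+L_2)$. Then
(\ref{eq:gap}) holds for every field of charge $Q$ with the symmetries $\T_1$ and
$\T_2$.
\item[(c)] If $L_1\le1/1000$ and $L_3\ge255L_1$, then, whatever the value of
$L_2$, no ground state of charge 4 has both symmetries $\T_1$ and $\T_2$.
\end{enumerate}
\end{theorem}

The ratio of the two leading constants in (a) is $\pi^2/8>1.23$. Part (c) follows
from (a) if $L_2\ge50L_1$, and from (b) otherwise. To prove (a) and (b) we need a
lower bound for symmetric fields and a supply of competitors. The first is an
application of Arnold's energy--helicity inequality \cite{arnold}. The point is
that the symmetries remove the low Fourier modes.

\begin{lemma}\label{lem:sym}
A field of charge $Q$ with the symmetry $\T_1$ has $E_4\ge\pi Q/(3L_1)$. If it
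also has the symmetry $\T_2$, then
\begin{equation}\label{eq:T12}
E_4\ge\frac{\pi Q}6\left(\frac1{L_1}+\frac1{L_2}
+\sqrt{\frac1{L_1^2}+\frac1{L_2^2}}\right).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\Phi$ has the symmetries $\T_i$ for $i$ in a set $I$. If $i\in I$ and
$i\ne k$, then $\alpha_k^\pm$ changes sign under $x_i\to x_i+L_i/2$. So in each of
its Fourier modes $\xi_i$ is an odd multiple of $2\pi/L_i$. All its modes therefore
have $|\xi|\ge2\pi\kappa_k$, where $\kappa_k^2=\sum_{i\in I\setminus\{k\}}L_i^{-2}$.
By (\ref{eq:hel}) and (\ref{eq:mode}),
$\int_T|d\alpha_k^\pm|^2\ge2\pi^3Q\kappa_k$. Summing over the six forms gives
$E_4\ge\frac\pi6Q(\kappa_1+\kappa_2+\kappa_3)$. Take $I=\{1\}$ and $I=\{1,2\}$.
\end{proof}

The competitors start from the wall ansatz $(\mathbf n\sin F,\cos F)$ of
\cite{bs}, but with the profile $F$ running along the \emph{shortest} period. The
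field spends nearly the whole period travelling from one pole of $S^3$ to the
other, and then folds back along a single meridian. The return costs no quartic
energy, because its image is a curve.

Let $\mathbf n(x_2,x_3)$ be a periodic Lipschitz map to $S^2$ of degree $\pm Q$,
equal to a constant $\mathbf n_0$ outside a closed set $K$. Let $\chi(x_2,x_3)$ be
a periodic Lipschitz function with $0\le\chi\le1$ and $\chi=1$ on $K$. Integrating
over the $L_2\times L_3$ rectangle, put
\[
A=\int|\nabla\mathbf n|^2,\quad
J=\int|\partial_2\mathbf n\wedge\partial_3\mathbf n|^2,\quad
B=\int\chi^2,\quad C=\int|\nabla\chi|^2 .
\]

\begin{lemma}\label{lem:fold}
Let $F\in H^1(0,1)$ increase from $0$ to $\pi$ on $[0,a]$ and decrease to $0$ on
$[a,1]$. Then
\begin{equation}\label{eq:fold}
12\pi^2L_1\,e(\Lambda,Q)\le A\int_0^aF'^2\sin^2F+B\int_0^1F'^2
+L_1^2\Big(J\int_0^a\sin^4F+A+\pi^2C\Big).
\end{equation}
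\end{lemma}

\begin{proof}
With $s=x_1/L_1$, define the folded field
\[
\Phi=\big(\mathbf N\sin(\chi F(s)),\ \cos(\chi F(s))\big),\qquad
\mathbf N=\begin{cases}\mathbf n,&0\le s\le a,\\ \mathbf n_0,&a<s\le1.\end{cases}
\]
It is periodic because $F(0)=F(1)=0$. It is continuous at $s=a$ because the sine
vanishes there over $K$, while $\mathbf n=\mathbf n_0$ off $K$.

Over $K$ and for $s<a$, the derivative $\partial_1\Phi$ has length $F'/L_1$ and is
orthogonal to $\partial_j\Phi=(\sin F\,\partial_j\mathbf n,0)$, $j=2,3$. This
region carries charge $\pm(\pi/2)(4\pi Q)/(2\pi^2)=\pm Q$, and its quartic energy
density is
\[
L_1^{-2}F'^2\sin^2F\,|\nabla\mathbf n|^2
+\sin^4F\,|\partial_2\mathbf n\wedge\partial_3\mathbf n|^2 .
\]
Elsewhere $\Phi$ lies in one great circle, and contributes nothing to the charge or
to $E_4$. The quadratic density is everywhere at most
$L_1^{-2}\chi^2F'^2+\pi^2|\nabla\chi|^2+|\nabla\mathbf n|^2$. Integration gives
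(\ref{eq:fold}).
\end{proof}

\subsubsection{From vortices to folded lumps}

Here we prove Theorem~\ref{thm:break}(a). We begin with the profile. Let
$W=\sqrt A\sin F+\sqrt B$ while $F$ increases, and $W=\sqrt B$ while it decreases.
Define $F$ and $a$ by $W|F'|=c$, a constant. The parameter interval has length one
precisely when $c=2\sqrt A+2\pi\sqrt B$. The first two terms of (\ref{eq:fold}) sum
to at most $\int_0^1W^2F'^2=c^2$, so
\begin{equation}\label{eq:fold2}
12\pi^2L_1\,e(\Lambda,Q)\le\big(2\sqrt A+2\pi\sqrt B\big)^2+L_1^2(J+A+\pi^2C).
\end{equation}

For $\mathbf n$ we take $Q$ disjoint copies of a truncated Belavin--Polyakov lump
\cite{bp}. In a disc $r=|\zeta|\le R$, with complex coordinate $\zeta$, its
stereographic coordinate is
\[
u=\lambda\big(1/\bar\zeta-\zeta/R^2\big),\qquad
\varepsilon:=2\lambda^2/R^2\in(0,1),
\]
and $u=0$ outside the discs. Each lump covers $S^2$ once, with area density
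\[
j=\frac{4(|\bar\partial u|^2-|\partial u|^2)}{(1+|u|^2)^2},\qquad
0\le j\le\frac{4\lambda^2}{\big(r^2+\lambda^2(1-r^2/R^2)^2\big)^2}
\le\frac{4\lambda^2}{\big(\lambda^2+(1-\varepsilon)r^2\big)^2}.
\]
Also $|\nabla\mathbf n|^2=2j+16|\partial u|^2/(1+|u|^2)^2\le2j+16\lambda^2/R^4$.
Let $\chi$ fall linearly from $1$ to $0$ on $R\le r\le1.1R$. Provided that $Q$
disjoint discs of radius $1.1R$ fit in the rectangle, we obtain
\[
\frac AQ\le8\pi(1+\varepsilon),\quad
\frac JQ\le\frac{32\pi}{3\varepsilon(1-\varepsilon)R^2},\quad
\frac BQ\le\pi(1.1R)^2,\quad \frac CQ=21\pi .
\]
Insert these in (\ref{eq:fold2}). Since $1.1\pi/\sqrt8<1.23$ and
$\frac12+\frac{21}{32}\pi^2<7$,
\begin{equation}\label{eq:lump}
e(\Lambda,Q)\le\frac{8Q}{3\pi L_1}\left[\big(\sqrt{1+\varepsilon}+1.23R\big)^2
+\frac{L_1^2}{3\varepsilon(1-\varepsilon)R^2}+7L_1^2\right].
\end{equation}

The choice $\varepsilon=R=\sqrt{L_1}$ gives (\ref{eq:asym}). For the explicit
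range take $\varepsilon=1/16$ and $R=11L_1$, so that each disc fits in a square of
side $25L_1$. When $L_1\le1/256$, the bracket in (\ref{eq:lump}) is at most
$1.1743+0.0471+0.0002<1.222$. Thus $e(\Lambda,Q)<1.038\,Q/L_1$. Since
$\pi/3-1.038>1/120$, Lemma~\ref{lem:sym} gives (\ref{eq:gap}). \qed

\subsubsection{From square 2-walls to folded walls}

Next we prove Theorem~\ref{thm:break}(b). There may now be no room for separate
lumps, so we wrap $\mathbf n$ around the second period instead. Put
$t=L_1/L_2\in(0,1]$ and $d=L_1+L_2$. The integrals $I_p=\int_0^\pi\sin^px\,dx$
satisfy
\[
I_{p+2}=\frac{p+1}{p+2}I_p,\qquad I_{-1/2}I_{1/2}=4\pi .
\]

Let $K$ consist of $Q$ adjacent layers, each of thickness $d$ in the
$x_3$-direction. In the $k$th layer put
\[
\mathbf n=\Big(\sin\theta\cos\frac{2\pi x_2}{L_2},\
(-1)^k\sin\theta\sin\frac{2\pi x_2}{L_2},\ \cos\theta\Big),\qquad
|\theta'(x_3)|=\frac{I_{-1/2}}d\sqrt{\sin\theta},
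\]
where $\theta$ runs strictly monotonically from $0$ to $\pi$ for odd $k$, and from
$\pi$ to $0$ for even $k$. Every layer covers $S^2$ once with the same orientation.
As $Q$ is even, $\mathbf n$ extends by $\mathbf n_0=(0,0,1)$. Across one layer,
\[
\int\theta'^2=\frac{4\pi}d,\qquad\int\sin^2\theta=\frac d3,\qquad
\int\theta'^2\sin^2\theta=\frac{12\pi}{5d}.
\]
Let $\chi$ fall linearly to zero over a distance $d/2$ on each side of $K$, which
is possible because $L_3\ge(Q+1)d$. Using $Q\ge2$, we find
\begin{gather*}
\frac AQ=\frac{4\pi}{1+t}+\frac{4\pi^2}3(1+t)<32.7,\qquad
\frac{L_1^2J}Q=\frac{48\pi^3t^2}{5(1+t)},\\
B=\Big(Q+\frac13\Big)L_2d\le\frac73QL_2^2,\qquad C=\frac4{1+t}\le2Q .
\end{gather*}

Take $a=49/50$. Let $F'\sqrt{\sin F}=I_{1/2}/a$ on $(0,a)$, and let $F$ be linear
on $[a,1]$. Then
\[
\int_0^aF'^2\sin^2F=\frac{4\pi}{3a},\qquad
\int_0^a\sin^4F=\frac{7a}{15},\qquad
\int_0^1F'^2=\frac{4\pi}a+50\pi^2<506.4 .
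\]
Since $L_1\le L_2\le1/20$,
\[
B\int_0^1F'^2+L_1^2(A+\pi^2C)
\le\frac Q{400}\Big(\frac73\cdot506.4+32.7+2\pi^2\Big)<3.1\,Q .
\]
Evaluating the two remaining terms of (\ref{eq:fold}), we get
\[
\frac{12\pi^2L_1}Q\,e(\Lambda,Q)\le X(t):=56.25(1+t)
+\frac{53.72+136.14\,t^2}{1+t}+3.1 .
\]
For a field with the symmetries $\T_1$ and $\T_2$, on the other hand,
(\ref{eq:T12}) reads
\[
\frac{12\pi^2L_1}Q\,E\ge Y(t):=2\pi^3\big(1+t+\sqrt{1+t^2}\big).
\]

It remains to compare $X$ and $Y$. Since
$\sqrt{1+t^2}\ge\max\{1,(1+t)/\sqrt2\}$, we have $Y\ge62(2+t)$ and
$Y\ge105.8(1+t)$. The function $X$ is convex, with
\[
X(0)<114,\qquad X(\tfrac12)<146,\qquad X(1)<210.6 .
\]
Checking the end points gives $X+1\le62(2+t)$ on $[0,\frac12]$ and
$X+1\le105.8(1+t)$ on $[\frac12,1]$. So $Y\ge X+1$ throughout. As $12\pi^2<120$,
this proves (\ref{eq:gap}). \qed

\subsubsection{From the Skyrme crystal to a clumped field}

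Finally, let $L_1=L_2=L_3=L$. Rescale the coordinates to have period $2\pi$, and
write $\av{\cdot}$ for the average over a period. Then
\begin{equation}\label{eq:scale}
E_2=\frac L3\av{|\nabla\Phi|^2},\qquad
E_4=\frac{4\pi^2}{3L}\sum_{i<j}\av{|\partial_i\Phi\wedge\partial_j\Phi|^2}.
\end{equation}
With $t_i=\sin^2x_i$, the approximate crystal $\Phi^0$ of \cite{castillejo} is
\begin{equation}
\Phi^0_4=\cos x_1\cos x_2\cos x_3,\qquad
\Phi^0_1=-\sqrt{h_1}\,\sin x_1,\qquad h_1=1-\frac{t_2+t_3}2+\frac{t_2t_3}3,
\end{equation}
together with cyclic permutations. It has charge 4 (for a suitable orientation)
and all the symmetries of the crystal. As usual, the \emph{Skyrme crystal of period
$L$} means a minimizer of $E$ among fields with the charge and symmetries of
$\Phi^0$.

\begin{theorem}\label{thm:expand}
Let $L\ge8$, and let $\Phi$ be a field with the symmetries of Table~1 and
$E(\Phi)\le E(\Phi^0)$. Then there is a deformation of $\Phi$, preserving its
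periods and charge, along which the second variation of $E$ is negative. In
particular the Skyrme crystal of period $L$ is unstable, and no ground state of
charge 4 has the symmetries of Table~1.
\end{theorem}

The deformation pushes the field towards one point of $S^3$ by a conformal map.
This is the mode which destabilizes the identity map of a large 3-sphere
\cite{manton}. Averaging over its direction is a device from the theory of harmonic
maps \cite{leung}.

\begin{lemma}\label{lem:mob}
Every field with $E_2>2E_4$ has such a deformation.
\end{lemma}

\begin{proof}
For $b\in\R^4$ with $s=|b|^2<1$, let $M_b(y)=b+(1-s)(y+b)/|y+b|^2$. This is a
conformal diffeomorphism of $S^3$, with inverse $M_{-b}$ and conformal factor
$\rho=(1-s)/|y+b|^2$. The form $M_b^*\mathrm{vol}-\mathrm{vol}$ is exact, so by
(\ref{eq:d}) the field $M_b\circ\Phi$ has the same charge as $\Phi$. The two energy
densities are multiplied by $\rho^2$ and $\rho^4$.

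The mean of $\rho^q$ over the direction of $b$ equals its mean over $y$. By the
change of variables $y\to M_b(y)$, it also equals the mean of $\rho^{3-q}$. The
mean of $\rho^{-1}$ is $(1+s)/(1-s)$. The mean of $\rho$ is $1-s$, because
$|y+b|^{-2}$ is harmonic in $b$. So the mean of $E(M_b\circ\Phi)$ over $|b|^2=s$ is
\[
(1-s)E_2+\frac{1+s}{1-s}E_4=E-s(E_2-2E_4)+O(s^2).
\]
The smooth function $b\mapsto E(M_b\circ\Phi)$ therefore has negative Laplacian at
$b=0$.
\end{proof}

\begin{lemma}\label{lem:E2}
A field with the symmetries of Table~1 has $\av{|\nabla\Phi|^2}\ge17/14$.
\end{lemma}

\begin{proof}
For a function of one variable let $q(f)=\av{f'^2-f^2\cos2x}$. If $f$ has
coefficients $f_n$ in the orthonormal system
$1,\sqrt2\cos2x,\sqrt2\cos4x,\dots$, then
\[
q(f)=\sum_{n\ge0}4n^2f_n^2-\sqrt2f_0f_1-\sum_{n\ge1}f_nf_{n+1}\ge-\tfrac18\av{f^2}.
\]
Here we used $\sqrt2f_0f_1\le\frac18f_0^2+4f_1^2$ and
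$f_1f_2\le\frac18f_1^2+2f_2^2$, and bounded each later product by
$\frac12(f_n^2+f_{n+1}^2)$. In the system $\sqrt2\sin(2n+1)x$ (upper sign) or
$\sqrt2\cos(2n+1)x$ (lower sign), the inequality
$f_0f_1\le\frac1{28}f_0^2+7f_1^2$ gives in the same way
\[
q(f)=\sum_{n\ge0}(2n+1)^2f_n^2\pm\tfrac12f_0^2-\sum_{n\ge0}f_nf_{n+1}
\ge\big(1\pm\tfrac12-\tfrac1{28}\big)\av{f^2}.
\]

By Table~1, for $i\le3$ the component $\Phi_i$ belongs to the sine system in $x_i$
and to the first system in the other two variables. The three constants add up to
$\frac{41}{28}-\frac14=\frac{17}{14}$. The component $\Phi_4$ belongs to the last
system in all three variables, and the constants add up to
$\frac{39}{28}>\frac{17}{14}$. Summing over variables and components, and using
$|\Phi|=1$, we get
$\av{|\nabla\Phi|^2}-\sum_i\av{\cos2x_i}\ge\frac{17}{14}$. The cosines have mean
zero.
\end{proof}

\begin{lemma}\label{lem:trial}
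$E(\Phi^0)\le\frac{43}{96}L+10.05/L$.
\end{lemma}

\begin{proof}
Put $u_i=1-t_i$ and $m_i=\frac12-\frac13t_i$. Differentiation gives
\[
|\partial_1\Phi^0|^2=P_1+t_1u_1\Big(\frac{t_2m_3^2}{h_2}+\frac{t_3m_2^2}{h_3}\Big),
\qquad P_1=t_1u_2u_3+u_1h_1 .
\]
Now $h_2=1-\frac12t_3-t_1m_3\ge m_3(2-t_1)\ge2m_3/(1+t_1)$, and similarly for
$h_3$. Hence $|\partial_1\Phi^0|^2\le P_1+Z_1$, where
\[
Z_1=v(t_1)\,k(t_2,t_3),\qquad v(t)=\tfrac12t(1-t^2)\le\tfrac15,\qquad
k(t,t')=\tfrac12(t+t')-\tfrac23tt'\le\tfrac12 .
\]
Define $P_i$ and $Z_i$ by permuting the indices. The $t_i$ are independent, and
their first four moments are $\frac12,\frac38,\frac5{16},\frac{35}{128}$. So
$\av{P_1}=\frac5{12}$, $\av v=\frac3{32}$ and $\av k=\frac13$. This gives
$\av{|\nabla\Phi^0|^2}\le\frac{43}{32}$, that is, $E_2\le\frac{43}{96}L$.

For $E_4$ we use
$|\partial_1\Phi^0\wedge\partial_2\Phi^0|^2\le(P_1+Z_1)(P_2+Z_2)$. Write
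$h_1=(2+u_2+u_3+2u_2u_3)/6$. The average of $u_2h_1$ over $x_2$ is
$(11+10u_3)/48$, and $\av{t_1u_3h_2}=\frac9{64}$. Therefore
\[
\av{P_1P_2}=\frac3{512}+2\cdot\frac38\cdot\frac9{64}
+\frac{\av{(11+10u_3)^2}}{48^2}=\frac{175}{768}.
\]
The function $P_1$ is affine and non-increasing in $t_2$, and
$\av{tv}/\av v=\frac{13}{24}>\frac12$. So setting $t_2=\frac12$ in $P_1$ can only
increase $\av{P_1Z_2}$:
\[
\av{P_1Z_2}\le\frac3{32}\Big\langle k(t_1,t_3)\Big(\frac{t_1u_3}2+\frac{5u_1}{12}
+\frac{u_1u_3}3\Big)\Big\rangle
=\frac3{32}\Big(\frac3{64}+\frac{35}{576}+\frac5{288}\Big)=\frac3{256}.
\]
Lastly, $\av{Z_1Z_2}\le\frac1{10}\cdot\frac1{32}$. The three pairs $(i,j)$
contribute equally, so (\ref{eq:scale}) gives
\[
E_4\le\frac{4\pi^2}L\Big(\frac{175}{768}+\frac3{128}+\frac1{320}\Big)
<\frac{10.05}L .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expand}]
By (\ref{eq:scale}) and Lemmas~\ref{lem:E2} and~\ref{lem:trial},
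\[
E_2-2E_4=3E_2-2E\ge\frac{17}{14}L-\frac{43}{48}L-\frac{20.1}L
=\frac{107}{336}L-\frac{20.1}L .
\]
This is positive for $L\ge8$, so Lemma~\ref{lem:mob} applies. The crystal and every
ground state of charge 4 have energy at most $E(\Phi^0)$, which gives the last two
assertions.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding Remarks}

Up to a bounded factor, the least energy per baryon on a torus depends only on the
density and the shortest period, however the cell is stretched or sheared. Among
rectangular cells, each of the three deformations studied in \cite{sl} eventually
leads to a ground state which breaks the symmetry of the crystal. For expansion this
proves a loss of symmetry which had been observed numerically. For compression it
reveals a further change of phase, beyond the vortices and the double wall.

Theorem~\ref{thm:break} concerns periods far smaller than those simulated in
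\cite{sl}, and it concerns global minimality. It does not contradict those
simulations, and the symmetric solutions might survive as local minima. We do not
claim that the folded fields are themselves minimizers, or that our thresholds are
sharp. In particular, the value $8$ should be compared with the numerical value
$6.08$, and we have not determined the order of that transition.

Two questions seem natural. The first is to locate the compression transitions
numerically, using folded fields as initial data. The second is to find the best
constant in (\ref{eq:sys}). By Theorem~\ref{thm:law} and (\ref{eq:asym}), it lies
between $\ln2/27$ and $8/(3\pi)$.

\end{document}
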